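\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CO}{\mathcal{C}_\Omega}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[A short proof of edge asymptotics]{A short proof of the edge asymptotics\\ for weighted Robin equations on cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Luca, Felli and Vita proved that nontrivial solutions of a degenerate or singular Robin problem on a $C^{1,1}$ cylinder are asymptotic, at each point of the edge, to a nonzero homogeneous polynomial. We give a short proof of this theorem which uses only first derivatives of the solution. One domain variation shows that the vanishing order is finite, and a telescoping series of polynomials produces the limit profile, with a rate of convergence. The consequences for the Robin and Neumann spectral fractional Laplacians are recovered as well.
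\end{abstract}

\maketitle

\section{Introduction}

Fix $s\in(0,1)$, an integer $n>2s$, a domain (that is, a connected open set) $\Omega\subset\R^n$ of class $C^{1,1}$, and $T>0$. Write $z=(x,t)\in\R^n\times\R$ and
\[
a:=1-2s,\qquad \CO:=\Omega\times(0,T),\qquad \partial_L\CO:=\partial\Omega\times[0,T).
\]
For an open set $G\subset\{t>0\}$, the space $H^1(G,t^adz)$ is obtained by completing the smooth functions on $\overline G$ in the norm $\big(\int_Gt^a(u^2+|\nabla u|^2)\,dz\big)^{1/2}$. Given
\begin{equation}\label{hyp}
\alpha\ge0\qquad\text{and}\qquad h\in W^{1,p}(\Omega)\ \text{ with }p>\frac n{2s},
\end{equation}
we study the problem
\begin{equation}\label{problem}
\begin{cases}
-\dive(t^a\nabla v)=0&\text{in }\CO,\\
\nabla_xv\cdot\nu+\alpha v=0&\text{on }\partial_L\CO,\\
-\lim_{t\to0^+}t^a\partial_tv=h\Tr v&\text{on }\Omega,
\end{cases}
\end{equation}
in which $\nu$ is the outer unit normal and $\Tr$ is the trace on $\{t=0\}$. A function $v\in H^1(\CO,t^adz)$ is a weak solution if
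\begin{equation}\label{weak}
\int_{\CO}t^a\nabla v\cdot\nabla\varphi\,dz+\alpha\int_{\partial_L\CO}t^av\varphi\,dS=\int_\Omega h\Tr v\Tr\varphi\,dx
\quad\text{for all }\varphi\in C_c^\infty(\overline\Omega\times[0,T)).
\end{equation}

The behaviour of $v$ at the edge $\partial\Omega\times\{0\}$ was determined by De Luca, Felli and Vita \cite{DFV}. Their work belongs to a line of research which starts from the use of Almgren's frequency by Garofalo and Lin \cite{GL}. It includes boundary unique continuation for uniformly elliptic Neumann and Robin problems \cite{AE,Li,LW}, and local asymptotics for fractional equations at interior points \cite{FF} and at Dirichlet boundary points \cite{DFS}.

The proof in \cite{DFV} is the only one we know of. It trades the Robin term for a drift, reflects the equation after a special change of variables, and takes a Pohozaev identity from the second order regularity theory of \cite{FS}. The drift is controlled through a trace inequality on spheres and a separate analysis of the radii at which the frequency decreases. Blow-up limits are then found by compactness and classified with the smoothness theorem of \cite{STV}. Finally, differential equations for the Fourier coefficients give nondegeneracy and uniqueness of the limit. Our purpose is to prove the same result without these steps.

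\begin{theorem}[{\cite[Theorem 1.1]{DFV}}]\label{thm:1}
Assume \eqref{hyp} and let $v\not\equiv0$ be a weak solution of \eqref{problem}. Let $x_0\in\partial\Omega$, $z_0=(x_0,0)$, $\mathbf N_0=\nu(x_0)$, and
\[
C_\delta:=\{x\in\R^n:x\cdot\mathbf N_0<-\delta|x-(x\cdot\mathbf N_0)\mathbf N_0|\},\qquad\delta>0.
\]
Then there is a homogeneous polynomial $P\not\equiv0$, of a degree $m_0\in\N$ which is even if $n=1$, with the following properties. It solves $\dive(|t|^a\nabla P)=0$ in $\R^{n+1}$, it is symmetric with respect to the hyperplanes $\{x\cdot\mathbf N_0=0\}$ and $\{t=0\}$, and, for some $\tau\in(0,1)$ and all $\delta>0$,
\[
\lambda^{-m_0}v(z_0+\lambda\,\cdot)\to P\qquad\text{as }\lambda\to0^+
\]
in $H^1((C_\delta\times(0,T))\cap B_1,t^adz)$ and in $C^{0,\tau}_{\rm loc}((\overline{C_\delta}\setminus\{0\})\times[0,\infty))$.
\end{theorem}

The proof gives slightly more: the $H^1$ convergence holds up to the lateral boundary, and at a power rate; see \eqref{rate}. As in \cite{DFV}, the theorem applies to the equation
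\begin{equation}\label{nonlocal}
(-\Delta_{R,\alpha})^su=\xi u\quad\text{in }\Omega
\end{equation}
for the Robin ($\alpha>0$) or Neumann ($\alpha=0$) spectral fractional Laplacian, whose weak formulation is recalled in Section \ref{sec:frac}.

\begin{theorem}[{\cite[Theorem 1.2]{DFV}}]\label{thm:2}
Suppose that $\Omega$ is bounded, $\alpha\geq0$, and $\xi\in W^{1,p}(\Omega)$ with $p>\frac n{2s}$. Let $u\not\equiv0$ be a weak solution of \eqref{nonlocal} and $x_0\in\partial\Omega$. Then there is a homogeneous polynomial $\tilde P\not\equiv0$ on $\R^n$, of degree $m_0$ (even if $n=1$) and symmetric with respect to $\{x\cdot\mathbf N_0=0\}$, such that $\lambda^{-m_0}u(x_0+\lambda\,\cdot)\to\tilde P$ as $\lambda\to0^+$ in $H^s(C_\delta\cap B_1')$ and in $C^{0,\tau}_{\rm loc}(\overline{C_\delta}\setminus\{0\})$, for some $\tau\in(0,1)$ and all $\delta>0$.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.3]{DFV}}]\label{cor}
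Under the respective assumptions on the data, a weak solution of \eqref{problem} which is $O(|z-z_0|^k)$ as $z\to z_0$ for all $k\in\N$ vanishes identically. So does a weak solution of \eqref{nonlocal} which is $O(|x-x_0|^k)$ as $x\to x_0$ for all $k\in\N$.
\end{corollary}

Two observations shorten the proof. First, if the Robin term is left in place, the problem is symmetric and $v$ is a local minimizer of its energy. A Pohozaev identity then follows from a domain variation, with no regularity theory, and one Caccioppoli identity controls its error terms (Section \ref{sec:freq}). Second, the frequency is needed only to exclude vanishing of infinite order. At scale $r$, the solution is approximated by weighted harmonic polynomials with a relative error of order $r^\e$, for some $\e>0$. Adding up the differences between consecutive approximations gives at once the integer order and the existence, uniqueness and nondegeneracy of the profile (Sections \ref{sec:poly} and \ref{sec:asym}).

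The individual tools have earlier sources. The solid weight in our frequency is due to Kukavica \cite{K}. The computation closest to ours is that of Li and Wang \cite{LW}, who use this weight for uniformly elliptic equations and also keep the Robin term in the energy. Varying the domain along the gradient of a distance function adapted to the boundary is an idea of De Lellis, De Philippis, Hirsch and Massaccesi \cite{DDHM}, who work with $C^3$ boundaries; see also \cite{FSV} for domain variations in unique continuation. To reach $C^{1,1}$ boundaries we mollify at a scale equal to the height, a classical device also used in \cite{AE}. The algebraic solution of the polynomial Dirichlet problem is classical \cite[Chapter 5]{ABR}, and its weighted version is in Jeon and Petrosyan \cite[Appendix B]{JP}. The principle that a finite vanishing order yields a polynomial leading term goes back to Bers \cite{Bers}; see \cite{Han,KZ,KL}, and \cite[Section 3]{Li}, where it is anticipated for Robin problems. We implement it by a telescoping argument in the manner of Campanato \cite{Camp}. The extension to equations with a drift, which is the subject of a remark in \cite{DFV}, is not treated here.

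\subsection*{Notation and standard facts}
We let $0\in\N$. The balls of radius $r$ centred at the origin of $\R^{n+1}$ and $\R^n$ are $B_r$ and $B_r'$, and $J_Y=(\partial_jY_i)_{i,j}$ is the Jacobian matrix of a map $Y$. We write $x=(x',x_n)$ and
\begin{gather*}
\Q:=\{x_n>0,\ t>0\},\quad \Q_r:=\Q\cap B_r,\quad \Gamma:=\{x_n=0,\ t>0\},\quad\Sigma:=\{x_n>0,\ t=0\},\\
N:=n+1+a>2,\qquad \e:=\min\{1,\,2s-n/p\}>0.
\end{gather*}
Volume elements and trace symbols are mostly omitted. Constants, including those implicit in $O(\cdot)$, may depend on the data and on the solution, but not on the scale. Lipschitz functions belong to the weighted spaces on bounded sets, by mollification and dominated convergence.

The proof of Theorem \ref{thm:1} uses the following three facts. The second serves only to pass from $H^1$ to H\"older convergence.
\begin{itemize}
\item[(F1)] \cite[Proposition 2.1]{JLX} For $\varphi\in C_c^\infty(\R^{n+1})$ one has
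$\|\varphi(\cdot,0)\|^2_{L^{2n/(n-2s)}(\R^n)}\le C\int_{\{t>0\}}t^a|\nabla\varphi|^2$.
Moreover, $\Tr:H^1(G\times(0,R),t^adz)\to H^s(G)$ is continuous for every bounded Lipschitz domain $G\subset\R^n$ and $R>0$.
\item[(F2)] \cite[Proposition 2.6]{JLX} Let $u\in H^1(B_1'\times(0,1),t^adz)$ weakly solve $\dive(t^a\nabla u)=0$, with $-\lim_{t\to0^+}t^a\partial_tu=f\Tr u$ on $B_1'$ and $\|f\|_{L^p(B_1')}\le1$. Then the $C^{0,\tau_0}$ norm of $u$ on $\overline{B'_{1/4}}\times[0,\frac14]$ is at most $C\|u\|_{L^2(B_1'\times(0,1),t^adz)}$, where $\tau_0\in(0,1)$ and $C$ depend only on $n,s,p$.
\item[(F3)] In open subsets of $\{t>0\}$, where its coefficients are analytic, the equation $\dive(t^a\nabla u)=0$ has only real analytic solutions \cite[Theorem 7.5.1]{Hor}, and the usual interior estimates hold.
\end{itemize}

\section{Domain variations and the Almgren frequency function}\label{sec:freq}

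\subsection{Straightening the boundary}
After a rigid motion in $x$, we may suppose that $x_0=0$, $\mathbf N_0=(0,\dots,0,-1)$, and $\Omega$ coincides near $0$ with $\{x_n>g(x')\}$. Here $g\in C^{1,1}(\R^{n-1})$ has compact support, $g(0)=0$ and $\nabla g(0)=0$. If $n=1$, the variable $x'$ is absent and $g=0$. The shear
\[
F(x',x_n,t):=(x',x_n+g(x'),t)
\]
preserves the measure $t^adz$. Define the Lipschitz coefficients
\[
A(x'):=\begin{pmatrix}\mathrm{Id}_{n-1}&-\nabla g&0\\-\nabla g^T&1+|\nabla g|^2&0\\0&0&1\end{pmatrix}=\mathrm{Id}+O(|x'|),\qquad b(x'):=\alpha\sqrt{1+|\nabla g|^2}.
\]
Let $V_r$ be the completion of the Lipschitz functions on $\overline\Q$ vanishing outside $B_r$, in the norm
\[
[\varphi]:=\Big(\int_\Q t^a|\nabla\varphi|^2\Big)^{1/2}.
\]
We multiply $v\circ F$ and $h\circ F|_\Sigma$ by a cut-off function with small support, equal to $1$ near the origin, and call the resulting functions $w\in V_1$ and $\tilde h\in W^{1,p}(\Sigma)$. The bilinear form of the problem becomes
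\[
\B(u,\varphi):=\int_\Q t^aA\nabla u\cdot\nabla\varphi+\int_\Gamma t^ab\,u\varphi-\int_\Sigma\tilde h\,u\varphi.
\]

\begin{lemma}\label{l:small}
For $0<r\le1$ and $u,\varphi\in V_r$,
\begin{gather}
\int_\Q t^a\varphi^2\le r^2[\varphi]^2,\qquad
\int_\Gamma t^a\varphi^2+\int_\Sigma(|\tilde h|+|\nabla\tilde h|)\varphi^2\le Cr^\e[\varphi]^2,\label{trace}\\
\Big|\B(u,\varphi)-\int_\Q t^a\nabla u\cdot\nabla\varphi\Big|\le Cr^\e[u][\varphi].\label{pert}
\end{gather}
\end{lemma}

\begin{proof}
We may take $\varphi$ Lipschitz. Integrating $\varphi(z)^2\le r\int_0^r|\partial_n\varphi(x',y,t)|^2dy$ gives the first inequality, and also $\int_\Gamma t^a\varphi^2\le r[\varphi]^2$. By H\"older's inequality and (F1), applied to $\varphi(x',|x_n|,t)$, the integral over $\Sigma$ is at most $Cr^{2s-n/p}\|\tilde h\|_{W^{1,p}}[\varphi]^2$. Estimate \eqref{pert} follows from \eqref{trace}, the bound $|A-\mathrm{Id}|\le Cr$ in $B_r$, and the Cauchy--Schwarz inequality.
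\end{proof}

From now on $r_0\in(0,\frac12)$ is a small radius, which may be decreased finitely many times. Changing variables in \eqref{weak}, and using density and \eqref{pert}, we have
\begin{equation}\label{eqw}
\B(w,\varphi)=0\quad\text{and}\quad\B(\varphi,\varphi)\ge\tfrac12[\varphi]^2\qquad\text{for all }\varphi\in V_{2r_0}.
\end{equation}

\subsection{A distance function adapted to the edge}
The field $Az$ need not be tangent to $\Gamma$. A cubic correction of $|z|^2$ repairs this.

\begin{lemma}\label{l:rho}
There is a function $\rho$ on $\overline{\Q_{2r_0}}$, with $\rho^2\in C^{1,1}$ and $|z|/2\le\rho\le2|z|$, such that
\[
\mu:=A\nabla\rho\cdot\nabla\rho\qquad\text{and}\qquad X:=\mu^{-1}\rho A\nabla\rho
\]
are Lipschitz, $\frac12\le\mu\le2$, and
\begin{equation}\label{X}
\mu=1+O(|z|),\quad X=O(|z|),\quad J_X=\mathrm{Id}+O(|z|),\quad X_{n+1}=t/\mu,\quad X_n=0\text{ on }\Gamma.
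\end{equation}
In particular, $\dive(t^aX)=t^a(N+O(|z|))$.
\end{lemma}

\begin{proof}
If $n=1$, take $\rho=|z|$. Otherwise, choose $\eta\in C_c^\infty(\R^{n-1})$ with $\int\eta=1$ and set
\[
k(x'):=\frac{x'\cdot\nabla g(x')}{1+|\nabla g(x')|^2},\qquad
\psi(x):=x_n\int k(x'-x_ny)\eta(y)\,dy,\qquad \rho^2:=|z|^2+2\psi(x).
\]
The function $k$ is Lipschitz, with $k=O(|x'|^2)$ and $\nabla k=O(|x'|)$. Differentiating $\psi$ and integrating by parts in $y$, we get
\[
\nabla_{x'}\psi=\int k(x'-x_ny)\nabla\eta(y)\,dy,\qquad
\partial_n\psi=\int k(x'-x_ny)\big(\eta(y)-\dive(y\eta(y))\big)\,dy.
\]
Hence $\psi\in C^{1,1}$, $D^j\psi=O(|x|^{3-j})$ for $j=0,1,2$, and $\nabla\psi(x',0)=(0,k(x'))$.

Put $Z:=\rho\nabla\rho=z+(\nabla\psi,0)$. Then $\mu-1=(AZ\cdot Z-\rho^2)/\rho^2$, where the numerator is $O(|z|^3)$ and its gradient is $O(|z|^2)$. Thus $\mu=1+O(|z|)$ and $\nabla\mu=O(1)$. Since $X=AZ/\mu$, the estimates for $X$ and $J_X$ and the formula for $X_{n+1}$ follow. Finally, on $\Gamma$ we have $Z=(x',k,t)$, so that $(AZ)_n=-x'\cdot\nabla g+(1+|\nabla g|^2)k=0$.
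\end{proof}

\subsection{A Pohozaev-type identity from minimality}
Below, $\partial_YA=\sum_jY_j\partial_jA$, and $\dive_\Gamma$, $\dive_\Sigma$ denote the divergence within the two faces.

\begin{proposition}\label{p:poho}
Let $Y:\overline\Q\to\R^{n+1}$ be a Lipschitz field which vanishes outside $B_{2r_0}$ and is tangent to $\Gamma$ and $\Sigma$. Then
\begin{multline}\label{poho}
\int_\Q\Big(\dive(t^aY)A+t^a\partial_YA-2t^aJ_YA\Big)\nabla w\cdot\nabla w\\
+\int_\Gamma\dive_\Gamma(t^abY)\,w^2-\int_\Sigma\dive_\Sigma(\tilde hY)\,w^2=0.
\end{multline}
\end{proposition}

\begin{proof}
Extend $Y$ to $\R^{n+1}$ as $Y(x',|x_n|,|t|)$. By tangency, $|Y_n|\le C|x_n|$ and $|Y_{n+1}|\le C|t|$. For small $|\sigma|$, the map $\Phi_\sigma(z):=z+\sigma Y(z)$ is therefore a bi-Lipschitz bijection of $\R^{n+1}$ which preserves $\Q$, $\Gamma$ and $\Sigma$, changes $t$ by a factor between $\frac12$ and $2$, and is the identity outside $B_{2r_0}$. Let $w_\sigma:=w\circ\Phi_\sigma^{-1}$. Approximating $w$ by Lipschitz functions, we see that $w_\sigma-w\in V_{2r_0}$ and that the traces of $w_\sigma$ are those of $w$ composed with $\Phi_\sigma^{-1}$. By \eqref{eqw},
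\begin{equation}\label{min}
\B(w_\sigma,w_\sigma)=\B(w,w)+\B(w_\sigma-w,w_\sigma-w)\ge\B(w,w).
\end{equation}
Let $J:=\mathrm{Id}+\sigma J_Y$, and let $j_\Gamma=1+\sigma\dive_\Gamma Y+O(\sigma^2)$ and $j_\Sigma=1+\sigma\dive_\Sigma Y+O(\sigma^2)$ be the Jacobians of $\Phi_\sigma$ on the faces. A change of variables gives
\begin{align*}
\B(w_\sigma,w_\sigma)={}&\int_\Q(t+\sigma Y_{n+1})^a\,\big((A\circ\Phi_\sigma)J^{-T}\nabla w\cdot J^{-T}\nabla w\big)\det J\\
&+\int_\Gamma(t+\sigma Y_{n+1})^a(b\circ\Phi_\sigma)\,w^2j_\Gamma-\int_\Sigma(\tilde h\circ\Phi_\sigma)\,w^2j_\Sigma.
\end{align*}
We can differentiate at $\sigma=0$ under the integral signs. For the first two integrals this is dominated convergence, since $A$ and $b$ are Lipschitz and $Y_{n+1}/t$ is bounded. For the third, $w^2\in L^{p/(p-1)}(\Sigma)$ by (F1), and $(\tilde h\circ\Phi_\sigma-\tilde h)/\sigma\to Y\cdot\nabla\tilde h$ in $L^p(\Sigma)$. Indeed, this convergence is clear for smooth $\tilde h$, and it extends by density because the quotients are bounded in $L^p$ by $C\|\nabla\tilde h\|_{L^p}$. The derivative is the left-hand side of \eqref{poho}, and it vanishes by \eqref{min}.
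\end{proof}

\subsection{The frequency function and finiteness of the vanishing order}
For $0<r\le r_0$, let $\phi:=(1-\rho^2/r^2)^+$, extended by zero outside $B_{2r}$. The definition of $X$ gives, in $\{\rho<r\}$,
\begin{equation}\label{phi}
X\cdot\nabla\phi=-r\,\partial_r\phi,\qquad A\nabla\phi=-2r^{-2}\mu X.
\end{equation}
We set
\[
H(r):=\int_\Q t^a\phi\mu\,w^2,\qquad E(r):=\int_\Q t^a\phi\mu\,w\,(X\cdot\nabla w),\qquad K(r):=\int_\Q t^a\phi\mu\,(X\cdot\nabla w)^2.
\]
By (F3), $v$ vanishes on no nonempty open subset of the connected set $\CO$, so $H>0$. The level sets of $\rho$ have measure zero, so $H$ is of class $C^1$, and clearly $H'\ge0$.

\begin{lemma}\label{l:der}
The function $E$ is of class $C^1$ on $(0,r_0]$, and
\begin{align}
rH'&=(N+O(r))H+2E,\label{H'}\\
rE'&=NE+2K+O(r^\e)\,rH'.\label{E'}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{phi} and an integration by parts,
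\[
rH'=-\int_\Q t^a\mu w^2\,X\cdot\nabla\phi=\int_\Q\phi\,w^2\dive(t^a\mu X)+2E.
\]
For Lipschitz $w$ there are no boundary terms, since $X_n=0$ on $\Gamma$ and $t^a\mu X_{n+1}=t^{1+a}$ vanishes on $\Sigma$; the general case follows by density. Lemma \ref{l:rho} now yields \eqref{H'}.

Next, we test \eqref{eqw} with $\phi^2w$. Using \eqref{phi}, we can write the result in either of the forms
\begin{gather}
D(r):=\int_\Q t^a\phi^2A\nabla w\cdot\nabla w+\int_\Gamma t^ab\,\phi^2w^2-\int_\Sigma\tilde h\,\phi^2w^2=\frac{4E}{r^2},\label{D}\\
\B(\phi w,\phi w)=\int_\Q t^aw^2A\nabla\phi\cdot\nabla\phi=\frac{2H'}r.\label{cacc}
\end{gather}
Since $\phi^2$ is of class $C^1$ in $r$, so are $D$ and $E$. From \eqref{cacc}, the coercivity in \eqref{eqw}, and the identity $\phi\nabla w=\nabla(\phi w)-w\nabla\phi$, we obtain $[\phi w]^2+\int_\Q t^a\phi^2|\nabla w|^2\le CH'/r$. Hence, by \eqref{trace},
\begin{equation}\label{error}
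\mathcal R:=r\int_\Q t^a\phi^2|\nabla w|^2+\int_\Gamma t^a\phi^2w^2+\int_\Sigma(|\tilde h|+|\nabla\tilde h|)\phi^2w^2\le Cr^{\e-1}H'.
\end{equation}

Now take $Y=\phi^2X$ in \eqref{poho}, and sort the terms into three groups. Those in which a divergence acts on $\phi^2$ add up to $-rD'$, by the first identity in \eqref{phi}. The term of $-2t^aJ_YA\nabla w\cdot\nabla w$ containing $\nabla(\phi^2)$ contributes
\[
-2\int_\Q t^a(X\cdot\nabla w)\,\big(A\nabla(\phi^2)\cdot\nabla w\big)=8r^{-2}K,
\]
by the second identity in \eqref{phi}. All other terms carry the factor $\phi^2$, and by Lemma \ref{l:rho} their sum is
\[
(N-2)\int_\Q t^a\phi^2A\nabla w\cdot\nabla w+O(\mathcal R)=(N-2)D+O(\mathcal R).
\]
Therefore $rD'=(N-2)D+8r^{-2}K+O(\mathcal R)$. In view of \eqref{D} and \eqref{error}, this gives \eqref{E'}.
\end{proof}

\begin{proposition}\label{p:finite}
There are $c,M>0$ such that $\int_{\Q_r}t^aw^2\ge cr^M$ for all $r\in(0,r_0]$.
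\end{proposition}

\begin{proof}
Let $\mathcal N:=E/H$. By \eqref{H'}, $0\le rH'/H=N+2\mathcal N+O(r)$. As $N>2$ and $r_0$ is small, it follows that
\[
\mathcal N+N\ge1\qquad\text{and}\qquad rH'/H\le2(\mathcal N+N).
\]
Lemma \ref{l:der} and the Cauchy--Schwarz inequality $E^2\le HK$ then give
\[
r\mathcal N'=2\,\frac{HK-E^2}{H^2}+O(r^\e)(\mathcal N+N)\ge-Cr^\e(\mathcal N+N).
\]
Thus $e^{Cr^\e/\e}(\mathcal N+N)$ is nondecreasing, so $rH'/H\le M$ on $(0,r_0]$ for some $M$. Integrating, we get $H(r)\ge H(r_0)(r/r_0)^M$. It remains to note that $H(r)\le2\int_{\Q_{2r}}t^aw^2$.
\end{proof}

\section{Weighted harmonic polynomials under a symmetry condition}\label{sec:poly}

We call a function \emph{even} if it is even both in $x_n$ and in $t$. The operator $L:=\Delta+\frac at\partial_t$ maps even polynomials to even polynomials, and lowers the degree of homogeneity by two. Let $\mathcal P$ be the space of even polynomials $P$ with $LP=0$. It contains the homogeneous components of each of its elements. Every $P\in\mathcal P$ is a weak solution of $\dive(|t|^a\nabla P)=0$ in $\R^{n+1}$, because $|t|^a\partial_tP=O(|t|^{1+a})$ vanishes on $\{t=0\}$. Even polynomials $f_1,f_2$ have no weighted flux through $\Gamma$ or $\Sigma$, so Green's formula reads
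\begin{equation}\label{green}
\int_{\Q_1}t^a(\nabla f_1\cdot\nabla f_2+f_2Lf_1)=\int_{\Q\cap\partial B_1}t^af_2\,(z\cdot\nabla f_1).
\end{equation}
We measure functions at scale $r$ by
\begin{equation}\label{norm}
\|u\|_r^2:=\|u(r\,\cdot)\|^2_{H^1(\Q_1,t^adz)}=r^{-N}\int_{\Q_r}t^a(u^2+r^2|\nabla u|^2).
\end{equation}
Note that $\|u\|_{r'}\le2^{N/2}\|u\|_r$ whenever $r/2\le r'\le r$.

\begin{lemma}\label{l:orth}
If $P=\sum_mP_m\in\mathcal P$, with $P_m$ homogeneous of degree $m$, then $\|P\|_r^2=\sum_mr^{2m}\|P_m\|_1^2$.
\end{lemma}

\begin{proof}
By \eqref{green}, $\int_{\Q_1}t^a\nabla P_m\cdot\nabla P_l$ equals both $m$ times and $l$ times $\int_{\Q\cap\partial B_1}t^aP_mP_l$. If $m\ne l$, these two integrals must vanish, and then so does $\int_{\Q_1}t^aP_mP_l$, by homogeneity.
\end{proof}

\begin{lemma}\label{l:approx}
Every $u\in H^1(\Q_1,t^adz)$ satisfies
\[
\inf_{P\in\mathcal P}\|u-P\|_1\le\sqrt2\,\sup\Big\{\int_{\Q_1}t^a\nabla u\cdot\nabla\varphi:\ \varphi\in V_1,\ [\varphi]\le1\Big\}.
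\]
\end{lemma}

\begin{proof}
Even polynomials are dense in $H^1(\Q_1,t^adz)$. Indeed, for $u\in C_c^\infty(\R^{n+1})$, the Gaussian mollifications of the Lipschitz function $u(x',|x_n|,|t|)$ tend to $u$ in this space, by dominated convergence. They are even and entire, hence limits in $C^1(\overline{B_1})$ of their Taylor polynomials, which are even. Since both sides of the inequality are continuous in $u$, we may assume that $u$ is an even polynomial, of degree at most $d$.

The linear map $q\mapsto L((1-|z|^2)q)$ sends the space of even polynomials of degree at most $d$ into itself. It is injective, by \eqref{green} with $f_1=f_2=(1-|z|^2)q$, and therefore surjective. So there is an even $\varphi=(1-|z|^2)q$ with $P:=u-\varphi\in\mathcal P$. Extended by zero outside $B_1$, $\varphi$ belongs to $V_1$, and \eqref{green} with $f_1=P$, $f_2=\varphi$ gives $[\varphi]^2=\int_{\Q_1}t^a\nabla u\cdot\nabla\varphi$. Thus $[\varphi]$ does not exceed the supremum in the statement, while $\|u-P\|_1=\|\varphi\|_1\le\sqrt2[\varphi]$ by \eqref{trace}.
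\end{proof}

\section{Local asymptotics and unique continuation at the edge}\label{sec:asym}

\subsection{Construction of the limit profile}

\begin{proposition}\label{p:profile}
There is a homogeneous $P\in\mathcal P\setminus\{0\}$, of degree $m_0$ say, such that $\|w-P\|_r=O(r^\beta)$ as $r\to0^+$, for every $\beta\in(m_0,m_0+\e)$.
\end{proposition}

\begin{proof}
Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. For $r\le r_0$ and $\varphi\in V_r$, we have $\chi(\cdot/r)w\in V_{2r}$ and $\B(\chi(\cdot/r)w,\varphi)=\B(w,\varphi)=0$. Hence \eqref{pert} gives
\[
\Big|\int_{\Q_r}t^a\nabla w\cdot\nabla\varphi\Big|\le Cr^\e\,[\chi(\cdot/r)w]\,[\varphi].
\]
The two sides scale in the same way under dilations, and $[\chi\,w(r\,\cdot)]\le C\|w\|_{2r}$. Lemma \ref{l:approx}, applied to $w(r\,\cdot)$, therefore yields
\begin{equation}\label{gain}
\inf_{q\in\mathcal P}\|w-q\|_r\le Cr^\e\|w\|_{2r}.
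\end{equation}

Consider the vanishing order
\[
\gamma:=\sup\{\beta\in\R:\|w\|_r=O(r^\beta)\text{ as }r\to0^+\}.
\]
By \eqref{norm} and Proposition \ref{p:finite}, $-N/2\le\gamma<\infty$. Take any noninteger $\beta\in(\gamma,\gamma+\e)$, and let $\ell:=\lfloor\beta\rfloor$ and $r_k:=2^{-k}r_0$. Since $\beta-\e<\gamma$, estimate \eqref{gain} provides $q_k\in\mathcal P$ with
\begin{equation}\label{qk}
\|w-q_k\|_{r_k}\le Cr_k^\beta\qquad\text{for all }k\in\N.
\end{equation}
The differences $d_0:=q_0$ and $d_j:=q_j-q_{j-1}$ then satisfy $\|d_j\|_{r_j}\le Cr_j^\beta$. Split $d_j=d_j^-+d_j^+$, where $d_j^-$ collects the terms of degree at most $\ell$. Lemma \ref{l:orth} gives
\begin{align*}
\|d_j^+\|_{r_k}&\le(r_k/r_j)^{\ell+1}\|d_j\|_{r_j}\le C\,2^{-(k-j)(\ell+1-\beta)}\,r_k^\beta&&\text{if }j\le k,\\
\|d_j^-\|_{r_k}&\le(r_k/r_j)^{\ell}\|d_j\|_{r_j}\le C\,2^{-(j-k)(\beta-\ell)}\,r_k^\beta&&\text{if }j>k.
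\end{align*}
By the second estimate with $k=0$, the series $P:=\sum_jd_j^-$ converges in the finite-dimensional space of elements of $\mathcal P$ of degree at most $\ell$ (the zero space if $\ell<0$). Summing two geometric series, we find
\[
\|q_k-P\|_{r_k}=\Big\|\sum_{j\le k}d_j^+-\sum_{j>k}d_j^-\Big\|_{r_k}\le Cr_k^\beta.
\]
Together with \eqref{qk}, this shows that $\|w-P\|_r\le Cr^\beta$ for $r=r_k$, and hence for all $r\le r_0$.

Since $\beta>\gamma$, the polynomial $P$ is not zero. Let $m_0\le\ell<\beta$ be the lowest degree occurring in it. Then $\|P\|_r$, and with it $\|w\|_r$, is comparable to $r^{m_0}$ as $r\to0^+$, so $\gamma=m_0$. Consequently $\ell<\beta<m_0+1$, which means that $P$ is homogeneous. Finally, $P=\lim_{r\to0^+}r^{-m_0}w(r\,\cdot)$ does not depend on the choice of $\beta\in(m_0,m_0+\e)$.
\end{proof}

\subsection{Asymptotics in the original variables}

\begin{proof}[Proof of Theorem \ref{thm:1}]
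We use the coordinates of Section \ref{sec:freq}, so that $C_\delta=\{x_n>\delta|x'|\}$, and take $P$ and $m_0$ from Proposition \ref{p:profile}. As an element of $\mathcal P$, the polynomial $P$ satisfies the required equation and symmetries. If $n=1$, it is even in both of its variables, so $m_0$ is even.

Let $v_\lambda:=\lambda^{-m_0}v(\lambda\,\cdot)$ and fix $R\ge1$. The map
\[
G_\lambda(z):=\lambda^{-1}F^{-1}(\lambda z)=\big(x',x_n-\lambda^{-1}g(\lambda x'),t\big)
\]
preserves $t^adz$ and differs from the identity by $O(\lambda)$ in $C^1(B_R)$. For small $\lambda$, it sends $\lambda^{-1}\CO\cap B_R$ into $\Q_{2R}$, and on the former set
\[
v_\lambda-P=\lambda^{-m_0}(w-P)(\lambda G_\lambda)+(P\circ G_\lambda-P).
\]
Proposition \ref{p:profile} thus gives, for every $\theta\in(0,\e)$,
\begin{equation}\label{rate}
\|v_\lambda-P\|_{H^1(\lambda^{-1}\CO\cap B_R,\,t^adz)}\le C\lambda^{-m_0}\|w-P\|_{2R\lambda}+C\lambda=O(\lambda^\theta).
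\end{equation}
Since $\lambda^{-1}|g(\lambda x')|\le C\lambda|x'|^2$, the set $\lambda^{-1}\CO\cap B_R$ contains $(C_\delta\times(0,\infty))\cap B_R$ when $\lambda$ is small. This proves the $H^1$ convergence.

Next, let $S$ be a compact subset of $\{x_n>0,\ t\ge0\}$, a set which contains $(\overline{C_\delta}\setminus\{0\})\times[0,\infty)$. For small $\lambda$, in a fixed neighbourhood of $S$ relative to $\{t\ge0\}$, the functions $v_\lambda$ are bounded in $L^2(t^adz)$ by \eqref{rate}. There they solve the equation in (F2) with the potentials $\lambda^{2s}h(\lambda\,\cdot)$, whose $L^p$ norms are at most $\lambda^{2s-n/p}\|h\|_{L^p(\Omega)}\le1$. By (F2), (F3) and a finite covering, the $v_\lambda$ are bounded in $C^{0,\tau_0}$ on a smaller neighbourhood of $S$. The Arzel\`a--Ascoli theorem and \eqref{rate} then imply that $v_\lambda\to P$ in $C^{0,\tau}(S)$ for every $\tau\in(0,\tau_0)$.
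\end{proof}

\section{Application to spectral fractional Laplacians}\label{sec:frac}

Let $\Omega$ be bounded. Let $\{e_k\}$ be an orthonormal basis of $L^2(\Omega)$ made of eigenfunctions of the form $\int_\Omega|\nabla u|^2+\alpha\int_{\partial\Omega}u^2$, with eigenvalues $\lambda_k\ge0$, and write $u_k:=\int_\Omega ue_k$. A weak solution of \eqref{nonlocal} is an element $u$ of $H^s_{R,\alpha}(\Omega):=\{u\in L^2(\Omega):\sum_k\lambda_k^su_k^2<\infty\}$ such that
\begin{equation}\label{weakfrac}
\sum_k\lambda_k^su_kf_k=\int_\Omega\xi uf\qquad\text{for all }f\in H^s_{R,\alpha}(\Omega).
\end{equation}
This covers both $\alpha=0$ and $\alpha>0$.

\begin{proof}[Proof of Theorem \ref{thm:2}]
We recall the standard extension \cite{CS,ST}. Let $\vartheta$ be the multiple of $t^s\mathrm K_s(t)$ with $\vartheta(0)=1$, where $\mathrm K_s$ is the modified Bessel function of the second kind. It is positive and decreasing, it decays exponentially together with its derivative, and it satisfies $(t^a\vartheta')'=t^a\vartheta$ and $-t^a\vartheta'\to\kappa_s>0$ as $t\to0^+$. For $y_k(t):=\vartheta(\sqrt{\lambda_k}\,t)$, an integration by parts gives
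\begin{equation}\label{ode}
\int_0^\infty t^a(y_k'\zeta'+\lambda_ky_k\zeta)\,dt=\kappa_s\lambda_k^s\zeta(0)\qquad\text{if }\zeta\in C_c^\infty([0,\infty))\text{ or }\zeta=y_k.
\end{equation}
Set $U(x,t):=\sum_ku_ky_k(t)e_k(x)$. The terms of this series are orthogonal both in $L^2(\CO,t^adz)$ and for the form on the left-hand side of \eqref{weak}. Since $0<y_k\le1$, identity \eqref{ode} with $\zeta=y_k$ shows that the series converges in $H^1(\CO,t^adz)$, and then $\Tr U=u$. Given a test function $\varphi$, we use \eqref{ode} with $\zeta(t)=\int_\Omega\varphi(\cdot,t)e_k$, multiply by $u_k$, sum over $k$, and apply \eqref{weakfrac} with $f=\varphi(\cdot,0)\in H^1(\Omega)\subset H^s_{R,\alpha}(\Omega)$. It follows that $U\not\equiv0$ satisfies \eqref{weak} with $h=\kappa_s\xi$.

Let $P$ be the polynomial given by Theorem \ref{thm:1} for $U$, and put $\tilde P:=P(\cdot,0)$. The H\"older convergence follows by restriction to $\{t=0\}$. The $H^s$ convergence follows from \eqref{rate} with $R=2$ and from (F1) on $(C_\delta\cap B_1')\times(0,1)$. To see that $\tilde P\not\equiv0$, write $P=\sum_jt^{2j}p_j(x)$. The equation $LP=0$ means that
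\[
(2j+2)(2j+1+a)\,p_{j+1}=-\Delta p_j\qquad\text{for all }j\in\N.
\]
As $a>-1$, the vanishing of $p_0=\tilde P$ would force $P\equiv0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If the solution were nontrivial, the assumption with $k=m_0+1$ would make the limit polynomial of Theorem \ref{thm:1} or Theorem \ref{thm:2} vanish on an open set, which is impossible.
\end{proof}

\end{document}
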